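\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact volume equation and a single bounce in the effective formulation of quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the effective formulation of Haro and Elizalde the mean size of the universe is positive, but the Heisenberg equations fail to describe its evolution. We derive the exact equation for the mean volume, assuming only that it is locally integrable in time and that the state is in the domain of the Hamiltonian. The equation holds for every self-adjoint extension, in FRW and diagonal Bianchi class A models with scalar potentials bounded below. It corrects the Heisenberg equation by one non-negative term located at the singularity. With dominant energy and non-positive spatial curvature, the mean volume is strictly convex, bounces exactly once and grows at least quadratically. We also prove that, for every state and every extension, the mean energy density is infinite on a dense set of times.
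\end{abstract}

\maketitle

\section{Introduction}

A homogeneous universe with ordinary matter reaches zero volume in a finite proper time. One way to ask whether quantization changes this is to keep proper time as the evolution parameter and to impose the Hamiltonian constraint on average:
\begin{equation}\label{eff}
i\hbar\,\partial_t\Phi=\hat H\Phi,\qquad \Phi(0)=\Psi,\qquad \av{\hat H}_\Psi=0,\qquad \|\Psi\|=1 .
\end{equation}
This is the effective formulation of Haro and Elizalde \cite{HE}. Apart from the condition on $\av{\hat H}$, it is the theory obtained with a dust clock \cite{BK,Maeda}. For a Friedmann-Robertson-Walker (FRW) universe with a massless scalar field, Ref.~\cite{HE} shows that a self-adjoint extension of $\hat H$ keeps the mean scale factor positive at each time. It also shows that the Heisenberg equations wrongly drive $\av{a^3}$ to negative values, and it leaves open how to obtain analytic information on such averages. Positivity alone does not give a bounce, since a positive function may decrease for ever or oscillate.

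The link between unitarity and singularity avoidance goes back to Gotay and Demaret \cite{GD}; see \cite{Th} for a review. The closest later works are those of Gryb and Th\'ebault \cite{GT} and of Gielen and Men\'endez-Pidal \cite{GM}. They solve the massless model in Bessel functions, for extensions that conserve the field momentum, and exhibit bouncing wave packets. Closed equations for the mean volume are known in solvable isotropic models (see, e.g., \cite{PP}). These results rest on solvability, which is lost for a general potential or a general extension.

Here we prove three results that need neither solvability nor any knowledge of the boundary condition. Theorem~\ref{t1} is the exact equation for $\av{a^3}$. Theorem~\ref{t2} shows that the mean energy density diverges in every state. Theorem~\ref{t3} uses both to prove that $\av{a^3}$ bounces exactly once.

Several ideas are borrowed. That domain problems add a term to the Heisenberg equation was explained by Esteve \cite{Es}, and such terms are known in virial theorems for singular interactions \cite{CO,We}. Convexity arguments based on the virial identity are classical \cite{Gl}, as is the use of Gevrey functions of time in unique continuation (see \cite{FLL}). The new ingredient is a cutoff on the energy density which, under the dominant energy condition, preserves the sign of the main terms of the virial identity.

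The paper has three Appendices. The first establishes the energy identities used throughout, the second proves Theorem~\ref{t2}, and the third constructs states whose mean volume is finite at all times.

\section{The problem}

\subsection{Quantum dynamics}

The Hamiltonian of the massless model in \cite{HE} is
\[
\hat H=\frac{\hbar^2}{2\gamma^2a^3}\left[(a\partial_a)^2-\partial_\psi^2\right],\qquad \gamma^2=\frac{3c^2}{4\pi G},
\]
with measure $a^2da\,d\psi$. Put $v=a^3=e^x$ and $q=3\psi$, and take units with $\hbar=9/(2\gamma^2)=1$. The operator becomes $e^{-x}(\partial_x^2-\partial_q^2)$. We consider the larger family
\begin{equation}\label{H}
H=e^{-x}\left[\partial_x^2+A(x)-b(x)\right],\qquad A(x)=-\Delta_q+W(x,q),
\end{equation}
on $\cH=L^2(\R^{1+n},e^xdx\,dq)$, $n\ge1$, where
\begin{equation}\label{W}
W=\sum_j e^{s_jx}V_j(q),\qquad b=b_1e^{4x/3}+b_2e^{2x}.
\end{equation}
The sum is finite, $0\le s_j\le2$, the $V_j\ge0$ are continuous with arbitrary growth, and $b_1,b_2\ge0$ are constants.

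The variables $q$ are the scalar fields and the anisotropy parameters. The ordering is the conformal one \cite{Mi}, which agrees with that of \cite{HE} for $n=1$. A scalar potential has $s=2$, a fluid with $p=w\rho$ and $|w|\le1$ has $s=1-w$, and the spatial curvature has $s=4/3$. The curvature term is non-negative for flat and open FRW models and for the diagonal class A Bianchi types other than IX \cite{Wa}. For closed FRW and Bianchi IX it is bounded below, and $b_1$ compensates for this. Likewise, $b_2$ allows any scalar potential that is bounded below.

We regard $\Phi(t)$ as a function $u(t,x)$ with values in $K=L^2(\R^n)$. The product and norm of $K$ are $(\cdot,\cdot)$ and $|\cdot|$, and $\|\cdot\|$ is the norm of $\cH$. Primes denote $\partial_x$, dots denote $\partial_t$, and $\kappa$ is a constant that may change from line to line. The operator $A(x)$ is defined by its quadratic form, whose domain $\cQ\subset K$ does not depend on $x$ and has $C_c^\infty(\R^n)$ as a core.

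The energy density, including the shear, is the operator $\rho=e^{-2x}A$. If the pressure is defined by $\rho'=-(\rho+p)$, then $A'=v^2(\rho-p)$. From (\ref{W}),
\begin{equation}\label{dec}
0\le A'\le 2A ,
\end{equation}
which is the dominant energy condition $-\rho\le p\le\rho$.

The operator (\ref{H}) is real and symmetric on $C_c^\infty(\R^{1+n})$, so it has self-adjoint extensions. From now on $H$ denotes \emph{any} of them. The only property of its domain that we use is that each $u\in D(H)$ satisfies, as a distribution,
\begin{equation}\label{wave}
u''+Au=f,\qquad f=e^xHu+bu .
\end{equation}

\subsection{The Heisenberg equation}

Formal commutators give
\begin{equation}\label{formal}
\frac12\frac{d^2\av v}{dt^2}=-\av H+S(t),\qquad S=\int\left[(u,A'u)-b'|u|^2\right]dx .
\end{equation}
For $b=0$ one has $S=\av{v(\rho-p)}\ge0$. In the massless model with $\av H=0$, Eq.~(\ref{formal}) makes $\av v$ linear in $t$. This is the contradiction found in \cite{HE}, and we must find the missing term.

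\section{The exact equation for the volume}

Equation (\ref{wave}) is a wave equation in which $x$ plays the role of time. Its energy is
\[
E(t,x)=|u'|^2+(u,Au)\in[0,\infty].
\]
Fix a smooth non-decreasing function $k_0$ that equals $0$ for $x\le0$ and $1$ for $x\ge1$, and put $k_X(x)=k_0(x-X)$.

\begin{theorem}\label{t1}
Let $\Psi\in D(H)$ be normalized, and let $\av v$ be locally integrable on an open time interval $I$. Then $\av v$ is finite and $C^1$ on $I$, its derivative is locally absolutely continuous, and almost everywhere
\begin{equation}\label{main}
\frac12\frac{d^2\av v}{dt^2}=-\av H+S(t)+C(t),\qquad C\ge0 .
\end{equation}
The functions $S$ and $C$ are locally integrable, and $C$ is the value of $E$ at the singularity:
\begin{equation}\label{C}
\int\theta\, C\,dt=\lim_{X\to-\infty}\iint\theta\,k_X'\,E\,dx\,dt,\qquad\theta\in C_c^\infty(I).
\end{equation}
\end{theorem}

\noindent{\sl Example 1.} Take the massless model, and let $\xi$ be the Fourier variable of $q$. Each mode behaves as $\alpha_+e^{i|\xi|x}+\alpha_-e^{-i|\xi|x}$ for $x\to-\infty$, with amplitudes $\alpha_\pm(t,\xi)$. The square root of its energy changes at a rate at most $|\hat f|$, and $\int_{-\infty}^x|f|\le e^{x/2}\|H\Psi\|$. By Minkowski's inequality the limit (\ref{C}) can be taken mode by mode. For $\av H=0$ we obtain
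\[
C(t)=2\int\xi^2\left(|\alpha_+|^2+|\alpha_-|^2\right)d\xi,\qquad
\av v_t=\av v_0+t\,\frac{d\av v}{dt}\bigg|_0+2\int_0^t(t-s)\,C(s)\,ds .
\]
The last integral is what the linear law of \cite{HE} omits.

\subsection{Local conservation laws}

We do not know in advance that $E$ is finite. We therefore cut off densities larger than $1/\varepsilon$ with the operator
\[
R(x)=\big(1+\varepsilon\rho(x)\big)^{-1},\qquad\varepsilon>0 .
\]
It depends smoothly on $x$ as a bounded map from $\cQ^*$ to $\cQ$. We have $R'=-\varepsilon R\rho'R$ and $AR=\varepsilon^{-1}e^{2x}(1-R)$, while (\ref{dec}) means $0\le-\rho'\le2\rho$. It follows that
\begin{equation}\label{R}
0\le R'\le2R(1-R),\qquad (AR)'=RA'R+2AR(1-R)\le2AR .
\end{equation}
Define
\[
Q=(u',Ru')+(u,ARu),\qquad \Gamma=(u',R'u')+\big(u,(AR)'u\big).
\]
Then $0\le\Gamma\le2Q$, and $Q$ increases to $E$ as $\varepsilon\to0$. The following Lemma is proved in Appendix A.

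\begin{lemma}
Let $u,f\in L^2_{\rm loc}(\R;K)$ satisfy $u''+Au=f$ as distributions. Then $u'\in L^2_{\rm loc}(\R;\cQ^*)$ and
\begin{align}
Q'&=\Gamma+2\Re(Ru',f),\label{L1}\\
(Ru,u')'&=(u',Ru')+(R'u,u')+(Ru,f)-(u,ARu),\label{L2}\\
\int_y^{y+1}(u',Ru')\,dx&\le\kappa\int_{y-1}^{y+2}\left[(u,ARu)+|u|^2+|u||f|\right]dx,\label{L3}
\end{align}
with $\kappa$ independent of $\varepsilon$ and $y$. If $E$ is locally integrable, these relations also hold for $\varepsilon=0$, where $R=1$, $Q=E$ and $\Gamma=(u,A'u)$.
\end{lemma}

For the solution of the Schr\"odinger equation put
\[
N=(u,Ru),\qquad J=\Im(u,Ru'),\qquad L=\Re(u,RHu),
\]
and define $N_1,J_1,L_1$ by the same formulas with $R'$ in place of $R$.

Suppose first that $\Psi\in D(H^2)$. Since $f=ie^x\dot u+bu$, we have $e^x\dot N=2\Im(Ru,f)$, and the imaginary part of (\ref{L2}) gives
\begin{equation}\label{mass}
e^x\dot N=2J'-2J_1 .
\end{equation}
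The product rule gives $\dot J+L'-L_1=2\Im(\dot u,Ru')$. Moreover, $2\Re(Ru',f)=2e^x\Im(\dot u,Ru')+b(N'-N_1)$. Hence (\ref{L1}) becomes
\begin{equation}\label{mom}
Q'=\Gamma+e^x\big(\dot J+L'-L_1\big)+b\,(N'-N_1).
\end{equation}
By (\ref{L3}), all these terms are distributions in $(t,x)$ that depend continuously on $\Psi$ in the graph norm of $H$. So (\ref{mass}) and (\ref{mom}) hold for every $\Psi\in D(H)$. If $E$ is locally integrable in $(t,x)$, they also hold for $\varepsilon=0$, with $N_1=J_1=L_1=0$.

\subsection{Proof of Theorem \ref{t1}}

Let $0\le\theta\in C_c^\infty(I)$. Taylor's formula gives $\dot\theta^2\le2\theta\sup|\ddot\theta|$, so $\dot\theta^2/\theta$ is bounded. Write
\[
k=k_X,\qquad h(x)=h_X(x)=\int_{-\infty}^xk(y)e^y\,dy,\qquad\text{so that}\quad 0\le h\le ke^x .
\]

\emph{Step 1: the regularized identity.} Test (\ref{mom}) with $\theta k$ and (\ref{mass}) with $\dot\theta h$, and eliminate the term $\iint\dot\theta ke^xJ$. The result is
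\begin{equation}\label{reg}
\iint\theta\,(k'Q+k\Gamma)=\frac12\iint\ddot\theta\,he^xN-\iint\dot\theta\,hJ_1
+\iint\theta\left[(ke^x)'L+ke^xL_1+(kb)'N+kbN_1\right].
\end{equation}
To justify this, multiply both test functions by $1-k_Y$ and let $Y\to\infty$. By (\ref{L3}), the bound $AR\le\varepsilon^{-1}e^{2x}$ and the hypothesis on $\av v$, the function $Q$ is integrable over $\operatorname{supp}\theta\times[X,\infty)$. On that set every integrand is bounded by a multiple of $Q+e^{2x}|u|^2+e^x|Hu|^2$, so dominated convergence applies.

\emph{Step 2: removal of the cutoff.} Since $R'\ge0$ and $h^2\le ke^{2x}$, the Cauchy-Schwarz inequality gives
\[
|\dot\theta\,hJ_1|\le\theta k\,(u',R'u')+\frac{\dot\theta^2}{4\theta}\,e^{2x}N_1 .
\]
The first term is absorbed by $\theta k\Gamma$, and by (\ref{R}) at least $\theta k\,(Ru,A'Ru)$ remains. Also by (\ref{R}), $R'$ is uniformly bounded on $K$ and tends strongly to zero as $\varepsilon\to0$. Thus all terms containing $N_1$ or $L_1$ disappear by dominated convergence. Fatou's lemma yields
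\begin{equation}\label{ineq}
\iint\theta\left[k'E+k\,(u,A'u)\right]\le\frac12\int\ddot\theta\,\av h\,dt+\iint\theta\left[(ke^x)'\Re(u,Hu)+(kb)'|u|^2\right].
\end{equation}
In particular, $E$ is locally integrable on $I\times\R$.

The right side of (\ref{ineq}) tends to zero as $X\to+\infty$. Therefore $\iint\theta k_Y'E\to0$ as $Y\to+\infty$. We can now repeat Step 1 with $\varepsilon=0$. Indeed,
\[
|\dot\theta|\,e^x|J|\le\theta E+\frac{\dot\theta^2}{4\theta}e^{2x}|u|^2,
\]
so all error terms, which carry the factor $k_Y'$, vanish as $Y\to\infty$. This shows that (\ref{ineq}) is an equality.

\emph{Step 3: the singularity.} As $X\to-\infty$, the right side of (\ref{ineq}) converges to
\[
\frac12\int\ddot\theta\,\av v\,dt+\av H\int\theta\,dt+\iint\theta\,b'|u|^2 .
\]
On the left, the second term increases to a limit, which must be finite. Hence the limit (\ref{C}) exists. It defines a positive distribution $C[u]$, that is, a measure, and (\ref{main}) holds in the sense of distributions.

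\emph{Step 4: regularity.} The above applies to unnormalized solutions too, and gives
\[
C[u](\theta)\le\kappa\left(\int_{\operatorname{supp}\theta}\|v^{1/2}u\|^2dt+\|\Psi\|^2+\|H\Psi\|^2\right).
\]
Let $u_s(t)=u(t+s)$. For test functions with $|\sigma|\le\theta$, Cauchy-Schwarz in (\ref{C}) gives
\[
|C[u_s](\sigma)-C[u](\sigma)|^2\le C[u_s-u](\theta)\;C[u_s+u](\theta).
\]
The right side tends to zero with $s$. So translations of $C[u]$ are locally continuous in total variation. The measure is then the limit in total variation of its mollifications, and it has a density $C\in L^1_{\rm loc}$. Consequently $\av v$ agrees almost everywhere with a function that has the stated regularity.

It remains to show that $\av v$ is continuous. The equality (\ref{ineq}) shows that $y_X=\av{h_X}$ satisfies $\ddot y_X\ge-\kappa$ on compact subintervals, uniformly in $X\ge0$. Hence, for almost every $t$,
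\[
0\le y_X(t)\le\frac1{2r}\int_{t-r}^{t+r}y_X\,ds+\frac{\kappa r^2}6 .
\]
This extends to every $t$ because $y_X$ is lower semicontinuous. As $X\to\infty$ we have $y_X\to0$ in $L^1_{\rm loc}$, and therefore locally uniformly. Since $v-h_X$ is bounded, $\av v-y_X$ is continuous, and so is its locally uniform limit $\av v$. \hfill$\Box$

\section{One bounce, at infinite mean density}

Equation (\ref{main}) gives convexity when $b=0$ and $\av H\le0$. To exclude a flat piece we need to know that the wave function always reaches the singularity. This is the content of the next result, proved in Appendix B. It makes no assumption on the state.

\begin{theorem}\label{t2}
For every nonzero $\Psi\in\cH$, every open time interval $I$ and every $X\in\R$,
\begin{equation}\label{div}
\int_I\av{\rho\,1_{x<X}}\,dt=\int_I dt\int_{-\infty}^Xe^{-x}(u,Au)\,dx=\infty .
\end{equation}
In particular, $\av\rho=\infty$ on a dense set of times.
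\end{theorem}

\begin{theorem}\label{t3}
Let $b=0$, and let $\Psi\in D(H)$ be normalized with $\av H\le0$. Then $\av v$ is strictly convex on every open interval on which it is locally integrable. If it is locally integrable on $\R$, then
\begin{equation}\label{growth}
\liminf_{|t|\to\infty}\frac{\av v}{t^2}\ge\av{H_-}>0,\qquad H_-=\max(-H,0).
\end{equation}
Thus $\av v$ decreases strictly from $+\infty$ to a unique positive minimum, and then increases strictly to $+\infty$.
\end{theorem}

\begin{proof}
The three terms on the right of (\ref{main}) are non-negative. If $\av v$ were affine on an interval, then $C$ and $(u,A'u)$ would vanish there almost everywhere. For almost every $t$ in that interval, (\ref{C}) and Fatou's lemma give $\liminf_{x\to-\infty}E=0$, and (\ref{L1}) gives $|E'|\le2E^{1/2}|f|$. Hence $E^{1/2}(x)\le\int_{-\infty}^x|f|$. By Young's inequality with the kernel $e^{-s/2}$, $s>0$,
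\[
\av\rho\le\int e^{-x}E\,dx\le4\int e^{-x}|f|^2dx=4\|H\Psi\|^2 .
\]
This contradicts Theorem~\ref{t2}, so the convexity is strict.

Now let $y=\av v$ be locally integrable on $\R$. If $\av{H_-}=0$, then $\av H\le0$ forces $H\Psi=0$, and $y$ would be constant. So $\av{H_-}>0$.

For $g\in C_c^\infty(-r,r)$, the time convolution $g*\Phi$ equals $F(H)\Phi$, where $F(\lambda)=\int g(s)e^{i\lambda s}ds$. Such functions $F$ are uniformly dense among continuous functions vanishing at infinity. We can therefore choose $g$ so that $\sup|F|\le1$ and
\[
\mu=-\av{H\,|F(H)|^2}_\Psi
\]
is positive and as close to $\av{H_-}$ as we wish. The function $y_g=\|v^{1/2}(g*\Phi)\|^2$ is locally bounded. Theorem~\ref{t1}, applied to $g*\Phi$, gives $\ddot y_g\ge2\mu$, and so $y_g\ge\mu t^2-O(|t|)$.

Plancherel's theorem for $\cH$-valued functions of time gives, for $\delta>0$,
\[
\int_T^{(1+\delta)T}y_g\,dt\le\int_{T-r}^{(1+\delta)T+r}y\,dt .
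\]
Hence $y$ is unbounded as $t\to+\infty$ and, being convex, it is eventually increasing. The last inequality then implies
\[
\delta\mu T^3\big(1-o(1)\big)\le(\delta T+2r)\;y\big((1+\delta)T+r\big).
\]
So $\liminf_{t\to+\infty}y/t^2\ge\mu/(1+\delta)^2$. Let $\delta\to0$ and $\mu\to\av{H_-}$. The limit $t\to-\infty$ is treated in the same way.
\end{proof}

\noindent{\sl Example 2.} In the effective formulation (\ref{eff}) one has $\av{H_-}=\frac12\av{|H|}$. In the original units, (\ref{growth}) reads
\[
\liminf_{|t|\to\infty}\frac{\av{a^3}}{t^2}\ge\frac{3\pi G}{c^2}\,\av{|\hat H|}>0 .
\]
The classical massless universe has $a^3\propto t$. Thus no state in $D(H)$ obeying (\ref{eff}) reproduces the classical late-time law in the mean. The fluctuations of the constraint make $\av{a^3}$ grow at least as fast as the volume of a dust universe of mass $\av{|\hat H|}/2c^2$.

\section{Conclusions}

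The Heisenberg equation for the mean volume misses exactly one term. That term is the energy of the wave equation (\ref{wave}) at $a=0$, and it is non-negative for every self-adjoint extension. With dominant energy and non-positive spatial curvature, the positivity statement of \cite{HE} becomes a theorem of strict convexity with exactly one bounce.

The bounce does not make the energy density finite. By Theorem~\ref{t2}, no choice of state or boundary condition achieves this in the models (\ref{H}). In solvable loop quantum cosmology, by contrast, the density is bounded \cite{ACS}. This supports the view of \cite{HE} that the regularization of the Hamiltonian is the essential feature of that theory.

Theorems~\ref{t1} and~\ref{t3} concern $\av{a^3}$ rather than $\av a$, and they presuppose that it is locally integrable. Appendix C verifies this on a dense set of states, for suitable extensions, in the massless model and for bounded potentials. We have not determined which extensions admit such states when the potential is unbounded. Theorem~\ref{t2} is free of this restriction.

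\section*{Appendix A: Energy identities for weak solutions}

We prove the Lemma. If $u\in H^2_{\rm loc}(\R;\cQ)$, then (\ref{L1}) and (\ref{L2}) follow by differentiation, even when $f$ takes values in $\cQ^*$. By (\ref{R}),
\[
|(Ru,u')|\le|u|\,(u',Ru')^{1/2},\qquad|(R'u,u')|\le2|u|\,(u',Ru')^{1/2}.
\]
Multiply the real part of (\ref{L2}) by the square of a cutoff function, integrate, and use these bounds. This gives (\ref{L3}), with $|(Ru,f)|$ in place of $|u||f|$.

For general $u$, let $\eta(q)=\eta_0(q/j)$, where $\eta_0\in C_c^\infty$ equals $1$ near the origin. Then
\[
(\eta u)''+A(\eta u)=\eta f-2\nabla\cdot(u\nabla\eta)+(\Delta\eta)u .
\]
As $j\to\infty$ the right side tends to $f$ in $L^2_{\rm loc}(\R;\cQ^*)$, because $H^{-1}(\R^n)\subset\cQ^*$.

Next mollify $\eta u$ in $q$. The result has compact support in $q$, and the equation shows that it belongs to $H^2_{\rm loc}(\R;\cQ)$. Since $W$ is continuous, the commutator of $W$ with the mollifier, applied to $\eta u$, tends to zero in $L^2_{\rm loc}(\R;K)$. We thus obtain regular functions $u_j\to u$ in $L^2_{\rm loc}(\R;K)$ such that $u_j''+Au_j\to f$ in $L^2_{\rm loc}(\R;\cQ^*)$.

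For fixed $\varepsilon$, the expression $(w,Rw)^{1/2}$ is an equivalent norm on $\cQ^*$, locally uniformly in $x$. The estimate just proved, applied to differences, shows that $u_j'$ converges in $L^2_{\rm loc}(\R;\cQ^*)$. Hence (\ref{L1})--(\ref{L3}) pass to the limit.

Finally, suppose that $E$ is locally integrable, and let $\varepsilon\to0$. The terms $(u',R'u')$ and $(u,AR(1-R)u)$ tend to zero, while $Ru\to u$ in $\cQ$ and $Ru'\to u'$ in $K$. All terms are dominated by a multiple of $E+|u|^2+|f|^2$, which gives the relations for $\varepsilon=0$. \hfill$\Box$

\section*{Appendix B: Divergence of the mean density}

We prove Theorem~\ref{t2}. Suppose that the integral (\ref{div}) is finite, and fix $t_0\in I$. Choose $g\ge0$ with $\int g=1$, with small support around $0$, and with $|g^{(m)}|\le B^{m+1}(m!)^{3/2}$ for all $m$ and some $B$. Rescalings of the function $\exp[-(1-s^2)^{-2}]$ on $|s|<1$ have these properties. Put
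\[
u_m=\int g^{(m)}(s)\,u(t_0-s)\,ds .
\]
Then $u_m\in D(H)$ and $Hu_m=iu_{m+1}$. After enlarging $B$,
\begin{equation}\label{gev}
\|u_m\|+\av{\rho\,1_{x<X}}_{u_m}^{1/2}\le B^{m+1}(m!)^{3/2}.
\end{equation}
Fix any $X_1>X$, and choose $\beta$ so that $b\le\beta e^x$ for $x<X_1$. In that range,
\begin{equation}\label{fm}
u_m''+Au_m=f_m,\qquad|f_m|\le e^x\big(|u_{m+1}|+\beta|u_m|\big).
\end{equation}
In the first two steps we omit the index $m$.

\emph{Step 1: decay at the singularity.} Let $\mathcal L=L^2((-\infty,X),e^{-x}dx)$. By (\ref{gev}) and (\ref{fm}), the function $P=|A^{1/2}u|+|f|$ belongs to $\mathcal L$. By Young's inequality, so does
\[
M(x)=\int_{-\infty}^x(x-y)P(y)\,dy,\qquad\|M\|_{\mathcal L}\le4\|P\|_{\mathcal L}.
\]
For $\chi\in C_c^\infty(\R^n)$ put $z(x)=(\chi,u(x))$. Since $A$ increases with $x$,
\[
|z''(y)|\le\big|(1+A(x))^{1/2}\chi\big|\,P(y),\qquad y\le x .
\]
The one-dimensional inequality $\sup|w|^2\le\|w\|_2\|\partial w\|_2$, used in the variable $q_1$, gives
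\[
|z|^2\le\kappa_\chi\,|u|\,|\partial_{q_1}u|\le\kappa_\chi\,\big(e^{x/2}|u|\big)\big(e^{-x/2}|A^{1/2}u|\big).
\]
So $z\in L^2(-\infty,X)$. The difference between $z$ and $\int_{-\infty}^x(x-y)z''(y)\,dy$ is affine and square integrable on that half-line, and hence it is zero. Because $C_c^\infty$ is a form core, we conclude that $|(1+A)^{-1/2}u|\le M$. As $1\le(1+A)^{-1}+A$, we have
\[
|u|^2\le M^2+P^2 .
\]
Together with (\ref{gev}), this gives a constant $B_1\ge1$ such that the norms
\[
\nu_m(r)=\big\|e^{-(r+1/2)x}u_m\big\|_{L^2((-\infty,X_1),dx;K)}
\]
satisfy $\nu_m(0)\le B_1^{m+1}(m!)^{3/2}$ for all $m$.

\emph{Step 2: an integral inequality.} By Step 1 and (\ref{L3}) with $\varepsilon\to0$, the function $e^{-x}E$ is integrable near $-\infty$. By (\ref{L1}), $Q'\le2Q+2Q^{1/2}|f|$ for all $\varepsilon$. Gronwall's inequality then shows that $E$ is locally bounded on $\R$, so the Lemma holds with $\varepsilon=0$. Put
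\[
Z=E+\Re(u,u')+\tfrac12|u|^2=\left|u'+\tfrac12u\right|^2+(u,Au)+\tfrac14|u|^2 .
\]
From (\ref{L1}), (\ref{L2}) and $A'\le2A$ we get
\[
Z'\le Z-\tfrac12|u|^2+2\Re\left(u'+\tfrac12u,f\right)\le Z+2Z^{1/2}|f| .
\]
Since $e^{-x}Z$ is integrable near $-\infty$, it tends to zero along a sequence. Therefore $Z^{1/2}(x)\le\int_{-\infty}^xe^{(x-y)/2}|f(y)|\,dy$. Integrating $|(e^{x/2}u)'|\le e^{x/2}Z^{1/2}$ from the same sequence, we find
\begin{equation}\label{volt}
|u(x)|\le\int_{-\infty}^x2\sinh\frac{x-y}2\;|f(y)|\,dy .
\end{equation}

\emph{Step 3: iteration.} We have
\[
\int_0^\infty2\sinh(s/2)\,e^{-(r+3/2)s}\,ds=\frac1{(r+1)(r+2)} .
\]
Hence (\ref{fm}), (\ref{volt}) and Young's inequality give
\[
\nu_m(r+1)\le\frac{\nu_{m+1}(r)+\beta\,\nu_m(r)}{(r+1)(r+2)},\qquad r=0,1,2,\dots
\]
After $r$ iterations,
\[
e^{-rX_1}\nu_0(0)\le\nu_0(r)\le\frac{(1+\beta)^rB_1^{r+1}(r!)^{3/2}}{r!\,(r+1)!}.
\]
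Letting $r\to\infty$ gives $\nu_0(0)=0$. Since $X_1$ was arbitrary, $u_0=0$. As the support of $g$ shrinks, $u_0$ tends to $\Phi(t_0)$, which is nonzero. This contradiction proves (\ref{div}).

Finally, $\av\rho$ is a lower semicontinuous function of $t$. The sets $\{t:\av\rho\le j\}$ are thus closed, and by (\ref{div}) they have empty interior. By Baire's theorem, $\av\rho=\infty$ on a dense $G_\delta$ set. \hfill$\Box$

\section*{Appendix C: States with finite mean volume}

For $W=b=0$, a Fourier transform in $q$ reduces (\ref{H}) to $e^{-x}(\partial_x^2+|\xi|^2)$. This operator is in the limit point case at $+\infty$ and in the limit circle case at $-\infty$. Let $H_0$ be a self-adjoint extension defined by a boundary condition at $-\infty$ for each $\xi$, as in \cite{GT,GM}. One example is $\alpha_+=\alpha_-$.

\begin{proposition}
Let $b=0$ and $W=e^{2x}V(q)$, where $V\ge0$ is $C^1$ and both $V$ and $\nabla V$ are bounded. There is a self-adjoint extension $H$, equal to $H_0$ when $V=0$, such that every
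$\Psi\in\mathcal D=D(H_0)\cap D(v)\cap D(\nabla_q)$
belongs to $D(H)$ and satisfies $\|v\Phi(t)\|\le\kappa e^{\kappa|t|}$.
\end{proposition}

\begin{proof}
The operator $H_r=H_0+\min(v,r)V$ is self-adjoint on $D(H_0)$. Let $\Phi_r=e^{-itH_r}\Psi$ and, by symmetry, take $t\ge0$. For $Y\ge\max(1,\ln r)$, introduce the bounded weight
\[
w=1+\int_{-\infty}^xk_0(1-k_Y)\,e^y\,dy .
\]
With constants independent of $r$ and $Y$, we have $\min(v,r)\le\kappa w$ everywhere and $e^x\le\kappa w$ for $x\le Y+3$. Also, $|w'|+|w''|\le\kappa e^x1_{[0,Y+1]}$. Conservation of $\|H_r\Phi_r\|$ and the relation $[\nabla_q,H_r]=\min(v,r)\nabla V$ give
\[
\|H_0\Phi_r\|\le\kappa\big(1+\|w\Phi_r\|\big),\qquad
\|\nabla_q\Phi_r(t)\|\le\kappa+\kappa\int_0^t\|w\Phi_r\|\,ds .
\]
Multiplication by $w$ preserves the boundary condition, and $[H_r,w]u=e^{-x}(2w'u'+w''u)$. The estimate (\ref{L3}) for $W=0$, with $\varepsilon\to0$, yields
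\[
\|[H_r,w]\Phi_r\|^2\le\kappa\big(\|\nabla_q\Phi_r\|^2+1+\|w\Phi_r\|\,\|H_0\Phi_r\|\big).
\]
Since $\|w\Phi_r(t)\|\le\|w\Psi\|+\int_0^t\|[H_r,w]\Phi_r\|\,ds$, Gronwall's inequality bounds $\|w\Phi_r\|+\|\nabla_q\Phi_r\|$ by $\kappa e^{\kappa t}$. Letting $Y\to\infty$ gives $\|v\Phi_r\|\le\kappa e^{\kappa t}$, uniformly in $r$.

For $r'>r$, the inequality $(v-r)_+\le v^2/r$ implies
\[
\left|\frac d{dt}\|\Phi_r-\Phi_{r'}\|^2\right|\le\frac\kappa r\,\|v\Phi_r\|\,\|v\Phi_{r'}\| .
\]
As $\mathcal D$ is dense, $e^{-itH_r}$ converges strongly, locally uniformly in $t$, to a unitary group. Its generator $H$ agrees with $H_0+vV$ on $\mathcal D$, because $H_r\Psi\to(H_0+vV)\Psi$. The bound on $\|v\Phi_r\|$ survives the limit by lower semicontinuity.
\end{proof}

The set $\mathcal D$ contains $C_c^\infty(\R^{1+n})$, on which $\av H=\int[(u,Au)-|u'|^2]\,dx$ takes both signs. It therefore contains states that satisfy (\ref{eff}) and all the hypotheses of Theorem~\ref{t3}.

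\end{document}
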